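# Short bars in the Bar-Natan homology of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shumakovitch conjectured that a link has 2-torsion in its Khovanov homology unless it is a forest of unknots. Cheng recently proved this for knots by finding a torsion summand of length one in Bar-Natan homology. We show that every link other than a forest has a torsion summand whose length is at most one or at most the splitting number. This proves the conjecture for links of splitting number one. We also prove it for links with a knotted component that can be split by crossing changes along an acyclic graph. The main step is a symmetry showing that the Bar-Natan spectral sequence of any link cancels generators at least as quickly as the Batson–Seed spectral sequence. We do not prove the conjecture for all links.

---

A *forest of unknots* is a link built from unknots and Hopf links by connected sums and split unions. These links have torsion-free Khovanov homology, and Shumakovitch conjectured that every other link has 2-torsion [Sh1, Conjecture 1]. He proved this for alternating links, and the result was extended to large families of adequate and semi-adequate links [AP, PS]. Gujral and Wang treated knots of unknotting number one [GW], and Cheng has now settled the case of knots [Ch]. Cheng's argument does not cover links, and torsion in the homology of a component has no evident reason to persist in the homology of the link.

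It helps to phrase the question in Bar-Natan's theory over $\mathbb F[h]$, where $\mathbb F$ is the two-element field. Up to homotopy, the Bar-Natan complex of a link is a sum of copies of $\mathbb F[h]$ and of complexes
$$\mathbb F[h]\xrightarrow{\;h^a\;}\mathbb F[h],\qquad a\geq 1 .$$
We call the latter *bars*, and $a$ the *length* of the bar. A bar of length one produces a $\mathbb Z/2$ summand in $\mathit{Kh}(L;\mathbb Z)$, and it is such a bar that Cheng finds for every non-trivial knot.

Suppose that a diagram of $L$ becomes a diagram of a split union of knots once certain crossings between distinct components are changed. The associated *splitting graph* $\Gamma$ has a vertex for each component and an edge for each of these crossings. The least possible number of edges is the *splitting number* $\operatorname{sp}(L)$.

**Theorem 1.** *Let $L$ be a link that is not a forest of unknots.*

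1. *The Bar-Natan complex of $L$ has a bar of length at most $\max\{1,\operatorname{sp}(L)\}$.*
2. *If $L$ has a knotted component and $\Gamma$ is any splitting graph for $L$, then there is a bar of length at most $1+b_1(\Gamma)$.*

No hypothesis is placed on linking numbers or on the type of diagram. In the second part the bound does not depend on how the components are knotted, or on how the clasps are entangled with the rest of the link.

The proof goes through the link splitting spectral sequence of Batson and Seed [BS]. This is governed by a complex over a polynomial ring in a different variable $y$, which decomposes into free summands and bars in the same way. A bar of length $r$ accounts for a rank-one piece of the $r^{\text{th}}$ differential.

**Theorem 2.** *Let $L$ be any link. Write $a_1\le a_2\le\cdots$ for the lengths of the bars in its Bar-Natan complex, and $c_1\le\cdots\le c_N$ for the lengths of the bars in its Batson–Seed complex. Then the Bar-Natan complex has at least $N$ bars, and*
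$$a_1+\cdots+a_k\;\le\;c_1+\cdots+c_k\qquad\text{for all }k\le N .$$

Together these give new cases of the conjecture.

**Corollary 3.** *Let $L$ be a link that is not a forest of unknots. Then $\mathit{Kh}(L;\mathbb Z)$ has a $\mathbb Z/2$ summand if $\operatorname{sp}(L)\le1$, and also if $L$ has a knotted component and a splitting graph without cycles. Moreover, for every link, the number of $\mathbb Z/2$ summands is at least half the rank of the first Batson–Seed differential.*

**Remark.** This falls short of the full conjecture. For a general link, Theorem 1 only bounds the length of the shortest bar. Section 5 explains where the method stops.

## 1 Algebraic objects

Fix a diagram $D$ of a link $L$ with $n$ components. Let $(C(D),d)$ be its unreduced Bar-Natan complex [BN], formed from the Frobenius algebra $\mathbb F[h,X]/(X^2+hX)$ with
$$\Delta(1)=1\otimes X+X\otimes1+h\,(1\otimes1),\qquad \Delta(X)=X\otimes X .$$
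Setting $h=0$ gives the Khovanov complex over $\mathbb F$. We write $[f,g]=fg+gf$.

The linear term in $h$ of the differential induces Turner's differential $b$ on $\mathit{Kh}(L;\mathbb F)$ [Tu]. Its rank is the number of bars of length one. We use the following results.

**(A)** There is an endomorphism $\nu$ of $\mathit{Kh}(L;\mathbb F)$ with $b=[\beta,\nu]$, where $\beta$ is the first Bockstein homomorphism [Sh2, Lemma 3.2.A]. The rank of $\beta$ is the number of $\mathbb Z/2$ summands in $\mathit{Kh}(L;\mathbb Z)$, so this number is at least $\tfrac12\operatorname{rank}b$.

**(B)** For any basepoint, $\mathit{Kh}(L;\mathbb F)$ is free over $\mathbb F[X]/(X^2)$ [Sh1]. In particular, $X$ acts non-trivially.

**(C)** If $K$ is a non-trivial knot, then $b\neq0$ on $\mathit{Kh}(K;\mathbb F)$. Cheng proves this for the reduced theory [Ch, Theorem 1.2], and the unreduced Bar-Natan complex is a sum of two copies of the reduced one [Wi].

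**(D)** If $\dim\mathit{Kh}(L;\mathbb F)=2^n$, then $L$ is a forest of unknots [XZ].

Each edge $e$ of $D$ gives a chain map $X_e$, the dot on that edge. Each crossing $c$ gives a map $H_c$. This is the saddle from the 1-resolution to the 0-resolution at $c$, extended by zero on the 0-resolution; it is the dot-sliding homotopy of [HN, BS]. The maps $X_e$ and $H_c$ all commute with one another, and $H_c^2=0$. If $e$ and $e'$ are opposite edges at $c$, then
$$[d,H_c]=X_e+X_{e'}+h,\qquad (X_e+X_{e'})\,H_c=0. \tag{1}$$
The first equation is the neck-cutting relation. The second holds because all four ends at $c$ lie on one connected piece of the saddle.

Travel once around the $i^{\text{th}}$ component and let $\eta_1,\dots,\eta_m$ be the maps $H_c$ at the crossings encountered, in order. A self-crossing appears twice in this list. Two closed curves in the plane cross an even number of times, so $m$ is even. Put
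$$\delta_j=[d,\eta_j],\qquad \xi_i=\eta_1+\cdots+\eta_m .$$
In the sum of the $\delta_j$ each dot on the component appears twice and $h$ appears $m$ times. So (1) gives
$$\delta_1+\cdots+\delta_m=0,\qquad \delta_j\eta_j=h\,\eta_j . \tag{2}$$
In particular, $[d,\xi_i]=0$.

Choose a field $\mathbf k$ containing $\mathbb F$ and distinct elements $w_1,\dots,w_n\in\mathbf k$. Set
$$\xi=\sum_i w_i\xi_i=\sum_c\lambda_cH_c,$$
where $\lambda_c=w_i+w_j$ for a crossing $c$ between the $i^{\text{th}}$ and $j^{\text{th}}$ components. Thus $\lambda_c\ne0$ exactly when the two components are distinct. Since $[d,\xi]=0$ and $\xi^2=0$, we obtain a complex
$$M(D)=\big(C(D)\otimes\mathbf k[y],\;d+y\xi\big)$$
over $S=\mathbf k[h,y]$. It is bigraded, with $h$ in homological and quantum bidegree $(0,-2)$ and $y$ in bidegree $(2,2)$. This is a version of the $y$-ification of Khovanov homology [GH, Sa1].

Setting $y=0$ returns the Bar-Natan complex, with scalars extended to $\mathbf k$; this extension does not affect bars. Setting $h=0$ gives the *Batson–Seed complex*, whose $y$-adic spectral sequence is that of [BS]. Theorem 2 and Corollary 3 hold for every choice of the $w_i$.

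Cancelling the non-zero constant entries of the differential gives a *minimal model*
$$M(D)\simeq(V\otimes S,\partial),\qquad V=\mathit{Kh}(L;\mathbf k),$$
in which all entries of $\partial$ lie in the ideal $\mathfrak m=(h,y)$. The *order* of the minimal model is the largest $k$ such that these entries lie in $\mathfrak m^k$. It is infinite if $\partial=0$.

## 2 Geometric operations

We need to know how $M(D)$ responds to Reidemeister moves and to crossing changes. The first lemma is a case of the invariance results of [BS, Sa1]. We include the obstruction argument, which follows [GH].

**Lemma 4.** *If $D$ and $D'$ differ by a Reidemeister move, then there is an $S$-linear homotopy equivalence $M(D)\to M(D')$ that commutes with the dots outside the region of the move.*

*Proof.* Let $T$ and $T'$ be the complexes of the two local tangles in Bar-Natan's dotted cobordism category, and let $\varphi_0\colon T\to T'$ be the usual homotopy equivalence. Write $\xi$ and $\xi'$ for the sums $\sum\lambda_cH_c$ over the crossings of these tangles.

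Each strand passes through an even number of crossings in both tangles. So by (1), the commutators $[d,\xi]$ and $[d,\xi']$ are the same linear combination of dots at the tangle ends. These dots commute with every morphism.

We look for $\varphi=\sum_k y^k\varphi_k$ with
$$[d,\varphi_k]=\xi'\varphi_{k-1}+\varphi_{k-1}\xi\qquad(k\ge1).$$
Suppose that the earlier terms have been found. The right-hand side is then a cycle, by the previous paragraph and $\xi^2=\xi'^2=0$. It has homological degree $1-2k<0$.

The tangles are either isotopic to a single arc or are isotopic braids, and braid complexes are invertible. Hence $\operatorname{Hom}(T,T')$ is homotopy equivalent to the endomorphism complex of a trivial tangle, which is concentrated in homological degree zero. So $\varphi_k$ exists. It vanishes for large $k$ because the complexes are bounded.

Extending $\varphi$ by the identity gives a chain map $M(D)\to M(D')$ that commutes with the outside dots. Its mapping cone is contractible at $y=0$; let $\kappa$ be a contraction. The commutator of $\kappa$ with the full differential is the identity plus a map that lowers the original homological degree. It is therefore an invertible null-homotopic chain map, and the cone is contractible. $\square$

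Equation (1) continues to hold with $d+y\xi$ in place of $d$. So on $M(D)$, any two dots on the same component are homotopic, up to possibly adding $h$. In this sense the equivalences of Lemma 4 commute with all dots.

Now let $D'$ be obtained from $D$ by changing a crossing $c$ between distinct components. The complexes $M(D)$ and $M(D')$ have the same underlying module $M_0\oplus M_1$, where the subscript records the resolution of $c$ as a crossing of $D$. The parts of the differentials coming from the other crossings agree. Write $\sigma\colon M_0\to M_1$ and $\bar\sigma\colon M_1\to M_0$ for the two saddles at $c$. The remaining terms are
$$\sigma+y\lambda_c\bar\sigma\quad\text{in }M(D),\qquad\qquad y\lambda_c\sigma+\bar\sigma\quad\text{in }M(D').$$
Choose two adjacent edges $e,e''$ at $c$ that are joined in the 1-resolution, and put $p_c=X_e+X_{e''}$. Being adjacent, these edges lie on the two different components that meet at $c$.

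**Lemma 5.** *There are chain maps $f_c\colon M(D)\to M(D')$ and $g_c,g'_c\colon M(D')\to M(D)$ with*
$$g_cf_c=y\lambda_c,\qquad f_cg_c=y\lambda_c,\qquad f_cg'_c=p_c .$$
*Each of them acts on every complete resolution as multiplication by a polynomial in $y$ and the dots.*

*Proof.* Let $f_c$ be multiplication by $1$ on $M_0$ and by $y\lambda_c$ on $M_1$. Let $g_c$ be multiplication by $y\lambda_c$ on $M_0$ and by $1$ on $M_1$. The formulas for the two differentials show that these are chain maps, and that they compose as stated.

Let $g_c'$ be multiplication by $p_c$. This commutes with every saddle and vanishes on $M_1$, so it annihilates both $\sigma$ and $\bar\sigma$. It is therefore a chain map. Finally, $f_cg'_c=p_c$ because $f_c$ is the identity on $M_0$. $\square$

The maps $f_c$ and $g_c$ are those of Batson and Seed. Maps that compose to a sum of dots were used by Alishahi [Al] and by Gujral and Wang [GW].

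## 3 The proof of Theorem 2

The complex $M(D)$ is a family over the $(h,y)$-plane. The following symmetry identifies its restrictions to all lines through the origin other than $h=0$.

**Proposition 6.** *Let $\mathbf k'$ be a field containing $\mathbf k$, and let $\varepsilon\in\mathbf k'$. There is an isomorphism of complexes over $\mathbf k'[h]$*
$$\big(C(D)\otimes\mathbf k',\;d\big)\;\cong\;\big(C(D)\otimes\mathbf k',\;d+\varepsilon h\,\xi\big).$$

*Proof.* Fix the $i^{\text{th}}$ component, with its maps $\eta_1,\dots,\eta_m$. For $t\in\mathbf k'$ set
$$E_i(t)=\prod_{j<k}\,(1+t\,\eta_j\eta_k).$$
The factors commute and each is its own inverse. By the Leibniz rule,
$$T_{jk}:=[d,\eta_j\eta_k]=\delta_j\eta_k+\delta_k\eta_j .$$
Since $\eta_j^2=\eta_k^2=0$, we have $T_{jk}(1+t\,\eta_j\eta_k)=T_{jk}$. A second application of the Leibniz rule then gives
$$[d,E_i(t)]=t\Big(\sum_{j<k}T_{jk}\Big)E_i(t).$$
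The sum is evaluated using (2):
$$\sum_{j<k}T_{jk}=\sum_k\Big(\sum_{j\ne k}\delta_j\Big)\eta_k=\sum_k\delta_k\eta_k=h\,\xi_i .$$
Hence $(d+th\,\xi_i)\,E_i(t)=E_i(t)\,d$.

Every $E_i(t)$ commutes with every $H_c$. So $E=\prod_iE_i(\varepsilon w_i)$ satisfies $(d+\varepsilon h\,\xi)E=Ed$. $\square$

We now compare the two kinds of bars. Fix $r\geq1$ and an indeterminate $z$. Substitute $h=zy$ in $M(D)$ and reduce modulo $y^r$. The result is a complex $Q$ of finite rank free modules over $\mathbf k[z]$.

At $z=0$, the complex $Q$ is the Batson–Seed complex modulo $y^r$. Over $\mathbf k(z)$, the substitution reads $y=z^{-1}h$. So by Proposition 6, $Q\otimes\mathbf k(z)$ is isomorphic to the Bar-Natan complex modulo $h^r$. The rank of a matrix cannot increase under specialization, and therefore
$$\dim_{\mathbb F} H_*\big(C(D)/h^r\big)\;\le\;\dim_{\mathbf k} H_*\big(M(D)/(h,y^r)\big). \tag{3}$$

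Write $t_+=\max\{t,0\}$. Modulo the $r^{\text{th}}$ power of the variable, a free summand contributes $r$ to the dimension of homology, and a bar of length $a$ contributes $2r-2(r-a)_+$. Minimal models for the Bar-Natan and Batson–Seed complexes both have $\dim V$ generators. So (3) says that
$$\sum_i(r-a_i)_+\;\ge\;\sum_j(r-c_j)_+\qquad\text{for all }r\ge1. \tag{4}$$

Letting $r$ grow shows that there are at least $N$ of the $a_i$. For $k\le N$ we have
$$a_1+\cdots+a_k=\max_{r\geq 1}\Big(kr-\sum_i(r-a_i)_+\Big),$$
with the maximum attained at $r=a_k$. The same formula holds for the $c_j$, so (4) gives the theorem. $\square$

The same symmetry shows that the shortest Bar-Natan bar controls every entry of the two-variable differential.

**Lemma 7.** *The order of a minimal model of $M(D)$ equals $a_1$, where $a_1=\infty$ if there are no bars.*

*Proof.* Let $\varepsilon$ be an indeterminate and substitute $y=\varepsilon h$ in the minimal model. A non-zero homogeneous polynomial of degree $k$ in $h$ and $y$ becomes a non-zero multiple of $h^k$, so the order is unchanged. By Proposition 6, the result is a minimal model for the Bar-Natan complex over $\mathbf k(\varepsilon)[h]$. The order of such a model is the length of its shortest bar. $\square$

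## 4 The proof of Theorem 1

Let $D$ be a diagram of $L$ with splitting graph $\Gamma$, and let $s$ be the number of edges of $\Gamma$. Write $D_0$ for the diagram obtained by changing the corresponding crossings. It represents the split union $L_0$ of the components $K_1,\dots,K_n$ of $L$.

In a split diagram of $L_0$ every crossing is a self-crossing, so $\xi=0$. By Lemma 4, $M(D_0)$ has a minimal model
$$(V_0\otimes S,\partial_0),\qquad V_0=\bigotimes_i\mathit{Kh}(K_i;\mathbf k),\qquad \partial_0=hb+h^2(\cdots),$$
in which $\partial_0$ does not involve $y$. Here $b=b_{K_1}+\cdots+b_{K_n}$ is the sum of the Turner differentials of the factors. Modulo $h$, a dot on the $i^{\text{th}}$ component acts on this model as the usual operator $X_i$ on the $i^{\text{th}}$ factor.

**Links with unknotted components.** Suppose that every $K_i$ is trivial, so that $\partial_0=0$ and $\dim V_0=2^n$. Applying Lemma 5 at each of the $s$ crossings gives maps between $M(D)$ and $M(D_0)$. In either order they compose to a non-zero scalar times $y^s$.

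Set $h=0$. The two complexes become isomorphic after inverting $y$, so the Batson–Seed complex of $L$ has $2^n$ free summands. Since $L$ is not a forest, (D) shows that it also has a bar. Multiplication by $y^s$ on its homology factors through the torsion-free module $V_0\otimes\mathbf k[y]$. Hence every bar has length at most $s$, and Theorem 2 gives
$$a_1\le c_1\le s .$$

**Links with a knotted component.** Suppose that $K_\ell$ is non-trivial. Choose a maximal acyclic subgraph $F\subset\Gamma$. Its complement has $\gamma=b_1(\Gamma)$ edges. Define
$$\Pi=\prod_{\{i,j\}\in F}(X_i+X_j)\;\colon\;V_0\to V_0,$$
where the product runs over the edges of $F$.

We claim that $\Pi\, b\ne0$. The space $V_0$ carries a separate bigrading from each tensor factor, so it is enough to find one non-zero homogeneous part of $\Pi\, b$.

Choose a root in each tree of $F$, taking $\ell$ as the root of its own tree. The monomials in the expansion of $\Pi$ correspond to orientations of $F$, with each edge contributing the variable at its head. The monomial
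$$\mu=\prod_{i\text{ not a root}}X_i$$
occurs exactly once, namely when all edges point away from the roots. Hence $\mu\, b_{K_\ell}$ is a homogeneous part of $\Pi\, b$. Since $\mu$ does not involve $X_\ell$, this part is a tensor product of operators on the individual factors. Each of these is non-zero by (B) and (C), and the claim follows.

Now apply Lemma 5 at the changed crossings. Let $f\colon M(D)\to M(D_0)$ be the composition of all the maps $f_c$. Let $g\colon M(D_0)\to M(D)$ be the composition of the maps $g'_c$ for $c\in F$ and the maps $g_c$ for $c\notin F$. All of these maps act on each resolution by multiplication, so
$$fg=\lambda\,y^{\gamma}\prod_{c\in F}p_c\qquad\text{for some }\lambda\in\mathbf k^\times .$$

Transfer $f$ and $g$ to the minimal models $(V\otimes S,\partial)$ and $(V_0\otimes S,\partial_0)$. Because $\partial_0$ is divisible by $h$, homotopic endomorphisms of the second model agree modulo $h$. By the discussion following Lemma 4,
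$$fg\equiv\lambda\,y^{\gamma}\,\Pi\pmod h . \tag{5}$$

Choose $v\in V_0$ with $\Pi\, b(v)\ne0$, and write $\partial_0v=h\,v'$. Then $v'\equiv b(v)$ modulo $h$, and (5) gives
$$fg(v')\equiv\lambda\,y^\gamma\,\Pi\, b(v)\not\equiv0\pmod h . \tag{6}$$

Let $k\ge1$ be an integer with $k\le a_1$. By Lemma 7 the entries of $\partial$ lie in $\mathfrak m^k$, so
$$h\,g(v')=g(\partial_0v)=\partial g(v)\;\in\;V\otimes\mathfrak m^k .$$
It follows that $g(v')\in V\otimes\mathfrak m^{k-1}$, and hence that $fg(v')\in V_0\otimes\mathfrak m^{k-1}$. Comparing with (6), we find $k-1\le\gamma$. Thus $a_1$ is finite and
$$a_1\le1+b_1(\Gamma),$$
which is the second statement of the theorem.

For the first statement, take $s=\operatorname{sp}(L)$. The case of unknotted components was treated above. If there is a knotted component, use the second statement together with $1+b_1(\Gamma)\le\max\{1,s\}$. $\square$

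**Proof of Corollary 3.** In both cases Theorem 1 gives a bar of length one. So $b\neq0$, and (A) supplies a $\mathbb Z/2$ summand. For the last assertion, take $r=2$ in (4). This says that the rank of $b$ is at least the number of Batson–Seed bars of length one, which is the rank of the first Batson–Seed differential. Now apply (A) again. $\square$

## 5 Comments on generalizations and related work

The operator in Proposition 6 exponentiates the homotopy $\sum_{j<k}\eta_j\eta_k$ between $h\xi_i$ and zero. Quadratic expressions in dot-sliding homotopies go back to the tautological classes of Gorsky, Hogancamp and Mellit [GHM]. Sano brought them into Khovanov homology [Sa1, Sa2], and products of the same general shape as $E_i(t)$ appear in [Sa2] and [Ch, Section 4.1]. What we use is that each component carries such an operator separately, and that its effect is to translate the weight of that component by a multiple of $h$.

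The first half of Section 4 is in the spirit of Gujral and Wang's treatment of unknotting number one [GW]. Arguments of that kind bound the length of *every* bar. They cannot do this for links with arbitrary knotted components, whose bars may be as long as those of the components. Lemma 7 lets us work with the shortest bar instead.

The proof of the second part of Theorem 1 applies without change if the components $K_i$ are replaced by sublinks, with $w_i$ constant on each. Suppose that $L$ can be separated into sublinks by crossing changes along an acyclic graph on the set of sublinks. If one of the sublinks has a bar of length one, then so does $L$.

Finally, the symmetry of Proposition 6 cannot by itself produce bars of length one. Consider the Koszul complex on the sequence $(h^2,y^2)$ over $\mathbf k[h,y]$. In characteristic two it is unchanged, up to isomorphism, by the substitution $y\mapsto y+\varepsilon h$, and all of its bars have length two. We do not know how to exclude a link whose complex consists of free summands and pieces of this kind. For knots, Cheng excludes the analogous behaviour using a parity argument and knot Floer homology. We expect that the full conjecture needs versions of both for links.
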